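# Four-loop breaking of integrability in the $SU(2,1|2)$ sector of $\mathcal N=2$ superconformal gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar Hamiltonian of the $SU(2,1|2)$ sector of $\mathcal N=2$ superconformal gauge theories has been argued to equal that of $\mathcal N=4$ SYM up to a redefinition of the coupling. We show that this fails at four loops, and we compute the missing term. Supersymmetry reduces it to one number, which is fixed by a single Feynman diagram. We obtain the four-loop correction to the $SU(1|1)$ Hamiltonian and to the two-magnon S-matrix of the whole sector, for any conformal quiver of unitary groups. The correction splits parity pairs and destroys all higher local charges. In particular, the $SU(2,1|2)$ sector of superconformal QCD is not integrable.

## 1 Introduction

The spectrum of planar $\mathcal N=4$ SYM can be computed because its dilatation operator is an integrable spin chain Hamiltonian. How much of this survives with half the supersymmetry? The full chain of $\mathcal N=2$ superconformal QCD (SCQCD) is not integrable [2]. However, each vector multiplet generates a closed $SU(2,1|2)$ sector, whose Hamiltonian agrees with the $\mathcal N=4$ one through two loops [1, 3]. Gadde, Liendo, Rastelli and Yan conjectured that this sector is integrable to all orders [2]. Pomoni [1] gave a diagrammatic argument for the sharper statement
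$$
H_{\mathcal N=2}(g)=H_{\mathcal N=4}(\mathbf g),\qquad \mathbf g^2=g^2+O(g^6),\qquad g^2=\frac{g_{YM}^2N}{16\pi^2}. \tag{1.1}
$$

Mitev and Pomoni extracted effective couplings from localization and used (1.1) to predict anomalous dimensions [4, 5]; see [6] for a review. The substitution rule is known not to extend to the two-loop adjoint amplitude [7], nor, with a universal coupling, to chiral correlators [8]. Those observables are not part of the spectral problem. To our knowledge (1.1) itself has not been tested beyond three loops.

Here we settle it at four loops. Let $\check g^2$ be the mean 't Hooft coupling of the neighbouring nodes of the quiver, defined in (3.1). It vanishes in SCQCD and equals $g^2$ at an orbifold point. Set
$$
C=\tfrac43\,\big(40\,\zeta(5)-16\,\zeta(3)-1\big)\;g^6\,(\check g^2-g^2), \tag{1.2}
$$
and let $\mathbf g$ be the coupling for which the magnon dispersion relations of the two theories agree. Our results are the following.

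*In the $SU(1|1)$ subsector, written in terms of lattice fermions $c_j$,*
$$
H_{\mathcal N=2}=H_{\mathcal N=4}(\mathbf g)+C\sum_j B_j^\dagger B_j+O(g^{10}),\qquad B_j^\dagger=(c_j^\dagger-c_{j+1}^\dagger)(c_{j+1}^\dagger-c_{j+2}^\dagger). \tag{1.3}
$$

*In the whole $SU(2,1|2)$ sector, the two-magnon S-matrix is the $\mathcal N=4$ one at coupling $\mathbf g$ times $e^{i\vartheta}$, where*
$$
\vartheta=-\frac{8C}{g^2}\,\sin^2\frac{p_1}2\,\sin^2\frac{p_2}2\;\frac{\sin\frac{p_1-p_2}2}{\cos\frac{p_1+p_2}2}+O(g^8). \tag{1.4}
$$

*For $\check g\ne g$, the $SU(1|1)$ chain has no local conserved charges other than the length, the fermion number and the Hamiltonian.*

The dispersion relation fixes $\mathbf g$, and $\vartheta$ is independent of the renormalization scheme. Hence no coupling redefinition or change of basis can restore (1.1). The first two statements do not assume integrability of either theory. The third takes the integrability of $\mathcal N=4$ SYM as given.

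Sections 2 and 3 describe the sector and fix the notation, and section 4 compares the diagrams of the two theories. We derive (1.3) and (1.4) in section 5 and treat integrability in section 6. The four-loop integral is evaluated in Appendix A.

### 1.1 Outline of the argument

We study the difference
$$
\delta H=H_{\mathcal N=2}-H_{\mathcal N=4}(\mathbf g)
$$
in four steps.

1. Its four-loop part acts on at most three sites. In the $SU(1|1)$ subsector, supersymmetry then forces the form (1.3), with $C$ unknown.
2. The process $\lambda^1\phi\lambda^2\to\lambda^2\phi\lambda^1$ lies outside that subsector. R-charge conservation allows exactly one four-loop diagram to contribute to it in $\delta H$.
3. This diagram has an overall logarithmic divergence and no subdivergence, and we evaluate it in closed form.
4. The $SU(2|2)$ symmetry of the S-matrix implies that $C$ is twice its contribution to $\delta H$.

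The idea of fixing a scattering phase from a maximal reshuffling of letters comes from Beisert, McLoughlin and Roiban [9]. The selection of diagrams by their flow of charge is modelled on the fishnet limit [10].

## 2 The $SU(2,1|2)$ sector

The letters of the sector are
$$
\mathcal D_{+\dot\alpha}^{\,n}\,\{\phi,\ \lambda_+^{I},\ \mathcal F_{++}\},\qquad I=1,2,
$$
all taken from one vector multiplet. The sector is closed to all orders [1, 2]. We drop the index $+$ from now on, and $H$ always denotes the anomalous part of the planar dilatation operator.

Above the vacuum $\cdots\phi\phi\phi\cdots$, the magnons $\lambda^I$ and $\mathcal D_{\dot\alpha}$ form a fundamental representation of the centrally extended $SU(2|2)$. We use the following result of Beisert [11], which applies to these magnons in $\mathcal N=2$ theories as well [12, 2]. The dispersion relation is
$$
E(p)=\sqrt{1+16\,\mathbf g^2\sin^2\tfrac p2}-1, \tag{2.1}
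$$
and the two-magnon S-matrix is determined by $\mathbf g$, $p_1$ and $p_2$ up to an overall factor. Therefore
$$
S_{\mathcal N=2}(p_1,p_2)=e^{i\vartheta(p_1,p_2)}\,S_{\mathcal N=4}(p_1,p_2;\mathbf g), \tag{2.2}
$$
with the same $\vartheta$ in every channel. We will not need the value of $\mathbf g$ beyond $\mathbf g^2=g^2+O(g^6)$.

## 3 Language

### 3.1 The theories

Our vector multiplet has gauge group $SU(N)$. It is joined by $n_a$ bifundamental hypermultiplets to each group $SU(N_a)$, whose 't Hooft coupling is $g_a^2=g_{YM,a}^2N_a/16\pi^2$. Flavour groups have $g_a=0$. Conformality requires $\sum_an_aN_a=2N$, and we define
$$
\check g^2=\frac1{2N}\sum_a n_aN_a\,g_a^2 . \tag{3.1}
$$
All ranks are large, and all couplings tend to zero at fixed ratios. We write $H=\sum_kg^kH_k$, so that $H_2$ is the one-loop Hamiltonian.

A hypermultiplet contains scalars $q^I$ and Weyl fermions $\psi,\tilde\psi$. Fields of a neighbouring vector multiplet carry a check. We keep the auxiliary fields $D^{IJ}$, which generate the quartic hypermultiplet interactions and couple only to $\bar qq$.

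It is convenient to label fields by the pair $(r+R,\,r-R)$. Here $r$ is the $U(1)_r$ charge, normalized to $r(\phi)=1$, and $R$ is the Cartan generator of $SU(2)_R$. Conjugate fields have opposite charges.

| field | $\phi$ | $\lambda^1$ | $\lambda^2$ | $A_\mu$ | $D^{IJ}$ | $q^I$ | $\psi,\tilde\psi$ |
|---|---|---|---|---|---|---|---|
| charge | $(1,1)$ | $(1,0)$ | $(0,1)$ | $(0,0)$ | $\pm(1,-1),\ (0,0)$ | $\pm(\frac12,-\frac12)$ | $(-\frac12,-\frac12)$ |

### 3.2 The $SU(1|1)$ subsector

Words in $\phi$ and $\lambda\equiv\lambda^1$ form a closed subsector in which the length $L$ is conserved. Let $c_j^\dagger$ create a $\lambda$ at site $j$. The one-loop Hamiltonian is that of free fermions [13],
$$
H_2=2\sum_j(c_j^\dagger-c_{j+1}^\dagger)(c_j-c_{j+1}),\qquad \epsilon(p)=8\sin^2\tfrac p2 .
$$
The subsector is preserved by a Poincaré supercharge $\mathcal Q$ and a conformal supercharge $\mathcal S$, which obey
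$$
\{\mathcal Q,\mathcal S\}=L+\tfrac12H,\qquad [H,\mathcal Q]=[H,\mathcal S]=0 . \tag{3.2}
$$
In this subsector we use a scheme with manifest $\mathcal N=1$ supersymmetry. Then $\mathcal Q=\sum_jc_j^\dagger$ exactly, while $\mathcal S=\mathcal S_0+O(g^2)$ with $\mathcal S_0=\sum_jc_j$.

### 3.3 Two magnons

For two magnons we write
$$
P=p_1+p_2,\qquad y=e^{i(p_1-p_2)/2},\qquad \tau=4\cos\tfrac P2,
$$
and denote the energy by $g^2e$. At one loop $e=8-\tau(y+y^{-1})$.

For two identical gauginos at separation $n>0$, the asymptotic wave function is $y^{-n}-\mathcal R\,y^n$. At one loop $\mathcal R=1$. By (2.2), $\mathcal R_{\mathcal N=2}=e^{i\vartheta}\mathcal R_{\mathcal N=4}$, which fixes our sign convention for $\vartheta$.

## 4 The diagrammatic difference with $\mathcal N=4$ SYM

At an orbifold point the planar diagrams coincide with those of $\mathcal N=4$ SYM [14]. As observed in [3, 1], a diagram with vector multiplet external legs can differ from its $\mathcal N=4$ counterpart only if a checked field propagates inside a hypermultiplet loop. An empty hypermultiplet loop has the same weight in both theories, because $\sum_an_aN_a=2N$.

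Call the incoming and outgoing letters of an interaction its *legs*. If the operator vertex is removed, an interaction with $\nu$ legs becomes a connected graph with some number $\ell$ of loops. Its order in the coupling is $g^{\nu-2+2\ell}$, as in [15]. A hypermultiplet loop with a line inside it has $\ell\ge2$. Replacing $g$ by $\mathbf g$ also costs at least four powers of $g$. Hence:

*A term of order $g^k$ has at most $k+2$ legs in $H$ and at most $k-2$ legs in $\delta H$.*

The same counting applies to $\mathcal S$ and to the difference $\delta\mathcal S$ between the two theories. The terms $\delta H_4$ and $\delta H_5$ vanish [3, 1], so
$$
\delta H=g^6\delta H_6+g^7\delta H_7+g^8\delta H_8+\dots,
$$
with at most four, five and six legs respectively. By the definition of $\mathbf g$, the operator $\delta H$ annihilates the vacuum and all one-magnon states.

## 5 Three and four loops

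### 5.1 What supersymmetry allows

Work in the $SU(1|1)$ subsector and normal order $\delta H$. It has no constant or bilinear term. The commutator with $\mathcal Q$ does not mix terms of different degree. It vanishes exactly when each term is zero whenever one of the annihilated fermions has zero momentum.

The only candidate on two sites is $\sum_jc_j^\dagger c_{j+1}^\dagger c_{j+1}c_j$, which fails this test. So
$$
\delta H_6=0 .
$$

On three sites, the unique sextic term fails for the same reason. At fixed $P$, the quartic term is a $2\times2$ matrix $V$ acting on the separations $n=1,2$. When one momentum is zero, the values of the wave function at these separations are proportional to $(1,\,2\cos\frac P2)$. Hence $V$ annihilates this vector on the right.

Next we show that $\delta H_8$ also commutes with $\mathcal S_0$. By (3.2),
$$
\{\mathcal Q,\delta\mathcal S_4\}=\{\mathcal Q,\delta\mathcal S_6\}=0 .
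$$
By the leg counting, both corrections have the form
$$
\sum_j\big[x\,c_j+(x'c_j^\dagger+x''c_{j+1}^\dagger)\,c_{j+1}c_j\big].
$$
The anticommutator with $\mathcal Q$ is $xL$ plus a bilinear whose one-magnon eigenvalue is, up to sign, $(x'+x''e^{-ip})(1-e^{ip})$. It vanishes only if $x=x'=x''=0$. Thus $\delta\mathcal S_4=\delta\mathcal S_6=0$, and the order $g^8$ of $[H,\mathcal S]=0$ gives $[\delta H_8,\mathcal S_0]=0$.

It follows that $V$ annihilates the same vector on the left, so
$$
V=V_{22}\,vv^T,\qquad v=(2\cos\tfrac P2,\,-1).
$$
A pair at separation 2 fills all three sites, so $V_{22}$ is independent of $P$. The matrix $vv^T$ represents $\sum_jB_j^\dagger B_j$. This proves (1.3), with $C=g^8V_{22}$ still to be found.

The phase follows from first-order perturbation theory. The unperturbed wave function is $\Psi(n)=y^{-n}-y^n$. The Green function of $e-H_2$ is $y^n\Psi(n')/\big(\tau(y-y^{-1})\big)$ for $n\ge n'$. Therefore
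$$
i\vartheta=\frac{C}{g^2}\,\frac{(v\cdot\Psi)^2}{\tau(y^{-1}-y)}=\frac{C}{g^2}\,\frac{(y^{-1}-y)\big(y+y^{-1}-2\cos\frac P2\big)^2}{\tau}+O(g^8), \tag{5.1}
$$
which is (1.4).

### 5.2 An exchange with a single diagram

To find $C$ we leave the $SU(1|1)$ subsector and work in components. Let $w$ be the four-loop coefficient in $\delta H$ of the process
$$
\lambda^1\,\phi\,\lambda^2\ \longrightarrow\ \lambda^2\,\phi\,\lambda^1, \tag{5.2}
$$
which we call *the exchange*. Read cyclically, its six legs inject the charges
$$
(1,0),\quad(1,1),\quad(0,1),\quad(-1,0),\quad(-1,-1),\quad(0,-1).
$$
The running totals are
$$
(0,0),\quad(1,0),\quad(2,1),\quad(2,2),\quad(1,2),\quad(0,1). \tag{5.3}
$$

Two or three neighbouring legs carry, up to sign, one of the charges $(2,1)$, $(1,2)$, $(1,-1)$, $(2,2)$, $(2,0)$, $(0,2)$. The only vector multiplet field with such a charge is $D^{IJ}$, which couples only to hypermultiplets. So no vertex can merge neighbouring external legs into a single line. Every planar tree with more than one external leg contains such a vertex, and this has two consequences.

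* The exchange has no tree diagram. It is absent from $H_4$, and therefore the replacement $g\to\mathbf g$ does not contribute to $w$.
* A contribution to $w$ has $\ell=2$, and both loops are used up by the hypermultiplet loop and its inner line. The rest of the graph consists of trees, so all six legs attach directly to the hypermultiplet loop.

The inner line cuts the hypermultiplet loop into two arcs. A hypermultiplet carries one of the charges $(\pm\frac12,\pm\frac12)$, so the totals (5.3) on each arc must fit into a unit square. The two squares are displaced by the charge of the inner line, whose components are at most 1 in absolute value.

Since both $(0,0)$ and $(2,2)$ occur, the squares must be $[0,1]^2$ and $[1,2]^2$. The inner line is therefore $\check\phi$, and it joins the steps at which the two external scalars attach. At each of these steps the hypermultiplet is a scalar both before and after. Its two scalar legs must attach at a single quartic vertex, since a hypermultiplet line between them would have a charge of absolute value $\frac32$. One diagram remains:

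```
      λ²       φ       λ¹
      |        |       |
      6 ------ 5 ----- 4        ---   scalar q
      ‖        :       ‖         ‖    fermion ψ or ψ̃
      1 ------ 2 ----- 3         :    checked scalar
       \       |      /
        λ¹     φ    λ²
          \    |   /
               O
```

**Figure 1.** The only four-loop contribution of $\delta H$ to the exchange. $O$ is the operator.

### 5.3 Evaluating the diagram

We use canonically normalized matrix fields. Up to phases that cancel in the diagram, the relevant vertices are
$$
g_{YM}\,{\rm tr}\big(\bar q_I\lambda^I\psi+\epsilon_{IJ}\,\tilde\psi\lambda^Iq^J\big)-g_{YM}\,g_{YM,a}\,{\rm tr}\big(\bar q_I\,\phi\,q^I\check\phi^\dagger\big)+{\rm h.c.}
$$
The quartic vertex is the cross term in the F-term $|g_{YM}\phi q-g_{YM,a}q\check\phi|^2$.

The colour ordering fixes the orientation of the hypermultiplet loop. One open fermion line then runs through $\psi$ and the other through $\tilde\psi$. The two lines have the same form, so the sign associated with each of them appears squared. There is no closed fermion loop.

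For $\lambda^I\phi\lambda^J\to\lambda^K\phi\lambda^L$ the R-symmetry factor is $\epsilon^{IJ}\epsilon_{KL}$, with $\epsilon^{12}=\epsilon_{12}=1$. It equals $-1$ for the exchange. Two faces of the diagram carry $SU(N)$ and two carry $SU(N_a)$, so couplings and colour give
$$
\sum_an_a\,g_{YM}^6\,g_{YM,a}^2\,N^2N_a^2=2\,(16\pi^2)^4\,g^6\check g^2 .
$$

At zero external momenta the graph is a wheel with four spokes, with hub at vertex 2 and rim $O\,1\,6\,5\,4\,3$. The integral is
$$
\mathcal I=\int\prod_{i=1}^4\frac{d^4k_i}{(2\pi)^4}\;\frac{(k_1\bar k_2)\otimes(k_4\bar k_3)}{k_1^2\,k_2^4\,k_3^4\,k_4^2\,(k_1-k_2)^2(k_2-k_3)^2(k_3-k_4)^2(k_4-k_1)^2}. \tag{5.4}
$$
In the numerator $k=k_\mu\sigma^\mu$ and $k\bar k=k^2$. The two factors act on the spinor indices of the two gauginos.

The integral is logarithmically divergent overall. All proper subgraphs converge by power counting, except the one on the vertices $O,1,2,3$, which is marginal. Its divergence would be a constant Lorentz-invariant tensor taking two symmetrized undotted indices to two dotted ones. No such tensor exists. The only marginal infrared region, $k_2,k_3\to0$, has the same vanishing coefficient.

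Thus there is no subdivergence, and the coefficient of the logarithm is the same for every four-dimensional Lorentz-invariant regulator. (In dimensional reduction, this subgraph would require the usual evanescent counterterm [16].) On the symmetric spinor states, Appendix A gives
$$
\mathcal I=\frac{J\,\ln\Lambda}{(8\pi^2)^4}+\text{finite},\qquad J=\frac{40\,\zeta(5)-16\,\zeta(3)-1}{48}. \tag{5.5}
$$

The diagram therefore equals $-32J\,g^6\check g^2\ln\Lambda$. The Hamiltonian is minus the coefficient of $\ln\Lambda$. As a check of conventions, the one-loop permutation of two scalars in $\mathcal N=4$ SYM is $+2g^2\ln\Lambda$, which gives the known matrix element $-2g^2$. Subtracting the value at $\check g=g$, we obtain
$$
w=32J\,g^6(\check g^2-g^2). \tag{5.6}
$$

### 5.4 From the diagram to the Hamiltonian

It remains to show that $C=2w$. We do so by computing one amplitude in two ways.

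Consider a $\lambda^1$ and a $\lambda^2$ with total momentum $P$, where $\tau\neq0$. For $n\ne0$ let
$$
|n\rangle=\sum_xe^{iP(x+n/2)}\,c_1^\dagger(x)\,c_2^\dagger(x+n)\,|{\rm vac}\rangle .
$$
These states mix with the state $|0\rangle$ containing one $\mathcal F$, and with states containing two derivatives, which are shorter by one site. Because the gauginos anticommute, the exchange maps $|2\rangle$ to $-w\,|{-2}\rangle$.

Let $T$ be the amplitude for the two gauginos to pass through each other, and let $G=(e-H/g^2)^{-1}$. At any fixed order in $g$, for $n$ and $-n'$ sufficiently large and positive,
$$
\langle n'|G|n\rangle=T\,\langle n'|G_{\rm free}|n\rangle . \tag{5.7}
$$
Here $G_{\rm free}$ is the resolvent for non-interacting magnons with dispersion (2.1), which is the same in both theories.

We expand (5.7) at large $e$, where $y\simeq-\tau/e$. The series $G=e^{-1}\sum_l(H/g^2e)^l$ is a sum over paths from $n$ to $n'$. With $d=n-n'$, the leading one-loop free term is $e^{-1}(-\tau/e)^d$.

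**First computation.** The one-loop Hamiltonian [17] acts on a link as
$$
\lambda^1\lambda^2\to4\lambda^1\lambda^2-\sqrt2\,(\mathcal F\phi+\phi\mathcal F),\qquad \lambda^2\lambda^1\to4\lambda^2\lambda^1+\sqrt2\,(\mathcal F\phi+\phi\mathcal F),
$$
where $\mathcal F$ has unit norm. There is no direct step from $|1\rangle$ to $|{-1}\rangle$. The shortest path goes through $|0\rangle$, and its two central steps have amplitude $-\tau/\sqrt2$ in place of $-\tau$. Thus $T\to\frac12$ at one loop.

By (2.2) and (5.1), the difference between the two theories starts at order $g^6$, where
$$
\delta T=i\vartheta\,T=-\frac{C}{2g^2}\,\frac{e^3}{\tau^4}+O(e^2). \tag{5.8}
$$

**Second computation.** Assign to $|n\rangle$ with $n\neq0$ the height $\kappa=n-\frac12{\rm sgn}\,n$, and to all other states the height $0$. An interaction involving one gaugino on $s$ sites changes $\kappa$ by at most $s-1$. If both gauginos lie within $s$ consecutive sites, then $|\kappa|\le s-\frac32$. The length changes only in transitions to or from derivative states, and then by one.

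It follows that an interaction with four, five or six legs changes $\kappa$ by at most $1$, $\frac32$ or $2$ respectively. The only exception is the exchange and its reverse, which change it by $3$. Combining this with section 4 and the absence of the exchange from $H_4$, we find:

| step | bound on the change of $\kappa$ |
|---|---|
| $H_k$ with $k=2,3,4$ | $k/2$ |
| $\delta H_k$ with $k=6,7,8$, other than the exchange | $k/2-2$ |
| the exchange, with $k=8$ | $k/2-1$ |

No other steps enter $\delta T$ through order $g^6$.

Give the monomial $g^ae^b$ the weight $b-a/2$. A step of order $g^k$ contributes $g^{k-2}/e$, which has weight $-k/2$. A path from $n$ to $n'$ lowers $\kappa$ by $d-1$. Including the overall $e^{-1}$, a path with an insertion of $\delta H$ therefore has weight at most $-d-2$, or at most $-d-1$ if that insertion is the exchange. Dividing by $\langle n'|G_{\rm free}|n\rangle$ raises the weight by at most $d+1$.

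So the term $g^6e^3$ in $\delta T$, which has weight zero, can come only from the exchange. The other steps must be one-loop hops that each lower $\kappa$ by one. The unique such path is
$$
n\to\dots\to2\to-2\to\dots\to n',
$$
in which the exchange replaces four hops. At order $g^6$ this gives
$$
\delta T=\frac{-w/(g^2e)}{(-\tau/e)^4}+O(e^2)=-\frac{w}{g^2}\,\frac{e^3}{\tau^4}+O(e^2). \tag{5.9}
$$

Comparing (5.8) with (5.9) gives $C=2w$. The comparison involves only scattering amplitudes, so it does not matter that sections 5.1 and 5.3 use different schemes. With (5.5) and (5.6) we arrive at (1.2). The numerical coefficient in (1.2) is approximately $28.3$.

## 6 Integrability

The phase (1.4) has a pole at $P=\pi$. There all pairs $(p,\pi-p)$ have the same one-loop energy, and the new term scatters them into one another. Explicitly, on a chain of length $L$ and between states of equal total momentum,
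$$
\langle p_3,p_4|\sum_jB_j^\dagger B_j|p_1,p_2\rangle=\frac{\overline{b(p_3,p_4)}\;b(p_1,p_2)}{L}, \tag{6.1}
$$
where
$$
b(p_1,p_2)=(e^{ip_2}-e^{ip_1})(1-e^{ip_1})(1-e^{ip_2}),\qquad b(p,\pi-p)=2i\sin2p .
$$

In this section we take the integrability of planar $\mathcal N=4$ SYM as given, in its standard perturbative form [13, 18]: its $SU(1|1)$ Hamiltonian is a long-range deformation of the free chain by boost and bilocal operators. In particular, every local conserved bilinear of $H_2$ extends to a local charge of $H_{\mathcal N=4}$.

### 6.1 A parity pair

Integrability forces certain operators of opposite parity to have equal dimensions [19]. Take $L=6$ with three gauginos. Four-loop interactions span at most five sites, so there is no wrapping.

There are four cyclic states, with one-loop energies $4g^2$, $12g^2$, $16g^2$ and $16g^2$. The last two have momenta $\pm(\frac\pi3,\frac{2\pi}3,\pi)$. Their parity eigenstates are
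$$
\begin{aligned}
\mathcal O_-&={\rm tr}\,(\lambda\lambda\phi\lambda\phi\phi-\lambda\lambda\phi\phi\lambda\phi),\\
\mathcal O_+&={\rm tr}\,(\lambda\lambda\phi\lambda\phi\phi+\lambda\lambda\phi\phi\lambda\phi-\lambda\lambda\lambda\phi\phi\phi-\lambda\phi\lambda\phi\lambda\phi).
\end{aligned}
$$
In $\mathcal N=4$ SYM they have a common dimension $\Delta_{\mathcal N=4}$.

By (6.1), the operator $\sum_jB_j^\dagger B_j$ has diagonal elements $(3+12+12)/6$ on the two momentum states, and off-diagonal elements of modulus $3/6$. Its eigenvalues in this space are $4$ and $5$. Acting with $B_j$ on $\mathcal O_-$ shows that $4$ belongs to $\mathcal O_-$. Hence, up to $O(g^{10})$,
$$
\Delta_-=\Delta_{\mathcal N=4}(\mathbf g)+4C,\qquad \Delta_+=\Delta_{\mathcal N=4}(\mathbf g)+5C .
$$
The splitting is independent of $\mathbf g$. In SCQCD it is
$$
\Delta_+-\Delta_-=-\tfrac43\big(40\,\zeta(5)-16\,\zeta(3)-1\big)\,g^8+O(g^{10}). \tag{6.2}
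$$

### 6.2 No higher charges

By a local charge we mean a formal series $K=K_0+g^2K_2+\dots$ that commutes with the Hamiltonian. Its coefficients are translation-invariant operators of finite range that preserve the fermion number $M$. We show the following.

*If $\check g\ne g$, every local charge of the $SU(1|1)$ chain is a linear combination of $L$, $M$ and $H_{\mathcal N=2}/g^2$.*

For a function $f(p)$, let $\Delta f$ be its sum over outgoing momenta minus its sum over incoming momenta. Commuting a normal-ordered term with $H_2$ multiplies its kernel, a trigonometric polynomial, by $\Delta\epsilon$. For terms with four or more fermions, $\Delta\epsilon$ is not identically zero. So a local operator that commutes with $H_2$ is a constant plus a bilinear.

Let $f_0+g^2f_2+\dots$ be the one-magnon eigenvalue of $K$. Let $K'$ be the charge of $H_{\mathcal N=4}(\mathbf g)$ with the same vacuum and one-magnon eigenvalues. The difference $\delta K=K-K'$ has no constant or bilinear term. Since $\delta H=O(g^8)$, the previous paragraph gives $\delta K=O(g^6)$.

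Denote the quartic kernels of $\delta H_8$, $\delta K_6$, $H_4$ and $K_2'$ by $V$, $W$, $u$ and $U$.

**Order $g^8$.** The condition $[H_{\mathcal N=2},K]=0$ gives
$$
\Delta\epsilon\;W=\Delta f_0\;V. \tag{6.3}
$$
Consider the scattering $(p,\pi-p)\to(p',\pi-p')$. Here $\Delta\epsilon=0$, while $V\propto\sin2p\,\sin2p'$ is nonzero. Therefore $f_0(p)+f_0(\pi-p)$ is constant. This already excludes the third charge, for which $f_0\propto\sin p\,(1-\cos p)$. Differentiating (6.3) with respect to $P$ gives, at $P=\pi$,
$$
W=V\,\frac{\partial_P\Delta f_0}{\partial_P\Delta\epsilon}. \tag{6.4}
$$

**The $\mathcal N=4$ kernels at $P=\pi$.** Each $\mathcal N=4$ charge obeys $\Delta\epsilon\,U=\Delta f_0\,u$. Applied to the third charge, this shows that $u=0$ at $P=\pi$. For our $K'$, both $\Delta f_0$ and $u$ vanish there, so the right side has a double zero. Since $\Delta\epsilon$ has a simple zero, $U=0$ at $P=\pi$ as well.

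**Order $g^{10}$.** The condition is
$$
[H_2,\delta K_8]+[H_4,\delta K_6]+[\delta H_8,K_2']+[\delta H_{10},K_0]=0 .
$$
On two-magnon states with $P=\pi$, the operators $H_2$ and $K_0$ are multiples of the identity. The unknown $\delta K_8$ and $\delta H_{10}$ therefore drop out. The operators $H_4$ and $K_2'$ act there as bilinears, so
$$
\Delta\epsilon_4\;W=\Delta f_2\;V, \tag{6.5}
$$
where $\epsilon_4=-32\sin^4\frac p2$ is the two-loop term of (2.1).

The functions $f_0'(p)$ and $f_2(p)+f_2(\pi-p)$ are invariant under $p\to\pi-p$. They are therefore polynomials $X(s)$ and $Y(s)$ in $s=\sin p$. Using $\epsilon'(p)=4s$ and $\epsilon_4(p)+\epsilon_4(\pi-p)=16s^2-32$, equations (6.4) and (6.5) become
$$
4\,(s+s')\,\big(X(s)-X(s')\big)=Y(s)-Y(s').
$$
Applying $\partial_s\partial_{s'}$ gives $X'(s)=X'(s')$, so $X$ is linear. Its constant term vanishes because $f_0$ is periodic.

Hence $f_0$ is a combination of $1$ and $\epsilon(p)$, and $K_0$ is a combination of $L$, $M$ and $H_2$. Subtract the corresponding combination of $L$, $M$ and $H_{\mathcal N=2}/g^2$ from $K$, divide by $g^2$, and repeat. This proves the statement.

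## 7 Conclusions and discussion

For the $SU(1|1)$ Hamiltonian and for two-magnon scattering, the substitution rule (1.1) is correct through three loops. At four loops it must be replaced by (1.3) and (1.4). The $SU(1|1)$ chain is a closed subsector, so the $SU(2,1|2)$ sector is not integrable when $\check g\ne g$. This covers SCQCD and the two-node interpolating theory at all unequal couplings.

The two-magnon S-matrix still satisfies the Yang–Baxter equation, which is insensitive to an overall factor. This is why the symmetry argument of [2, 1] could not detect the breaking.

We can also locate the gap in the diagrammatic argument of [1]. The vertex in Figure 1 is a component of a new effective vertex of the type ${\rm tr}\,(\mathcal W^3\bar{\mathcal W}^3)$. Such vertices were discarded using a finiteness theorem for chiral operators, extended to operators with derivatives by a Lorentz covariance argument. But the gauginos are spinor derivatives of $\mathcal W$, and the extension does not hold for them. Lorentz invariance removes the divergence of one subgraph of Figure 1. In the full graph, the spinor structures of the two halves contract to the nonzero number $J$.

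Our results are planar and perturbative. We have not computed the four-loop term of $\mathbf g$, nor the four-loop Hamiltonian for more than two magnons outside $SU(1|1)$. In particular, we have not determined the four-loop cusp anomalous dimension, whose prediction in [5] rested on (1.1). If $\check g=g$ holds at one node of a quiver away from the orbifold point, then $C$ vanishes at that node, and the question moves to higher loops.

## Appendix A: The four-loop integral

We use the Gegenbauer technique [20], written in terms of $SU(2)$ characters. Put $k_i=e^{\sigma_i}U_i$ with $U_i\in SU(2)$, and $\sigma_{ij}=\sigma_i-\sigma_j$. With the normalized Haar measure,
$$
\frac{d^4k}{(2\pi)^4}=\frac{e^{4\sigma}d\sigma\,dU}{8\pi^2},\qquad \frac1{(k_i-k_j)^2}=e^{-\sigma_i-\sigma_j}\sum_{m\ge1}e^{-m|\sigma_{ij}|}\,\chi_m(U_iU_j^{-1}),
$$
where $\chi_m$ is the character of dimension $m$. The radial powers in (5.4) combine into $e^{\sigma_{12}-\sigma_{34}}$, and the overall scale gives $\ln\Lambda$. We do the angular integrals first.

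Let $A=U_1U_2^{-1}$ and $A'=U_4U_3^{-1}$. By Lorentz invariance, the integral is proportional to the identity on symmetric spinor states. We may therefore replace $A\otimes A'$ by its normalized trace on those states,
$$
\tfrac16\big({\rm tr}A\;{\rm tr}A'+{\rm tr}\,AA'\big)=\tfrac16\big(2\,{\rm tr}A\;{\rm tr}A'-{\rm tr}\,AA'^{-1}\big).
$$
Integrating the spokes $23$ and $41$ at fixed $A,A'$ gives
$$
\sum_m\frac{e^{-m(|\sigma_{23}|+|\sigma_{41}|)}}{m}\,\chi_m(AA'^{-1}).
$$
Now use $\chi_2\chi_m=\chi_{m-1}+\chi_{m+1}$ and orthogonality. Define $x_\pm=e^{-(m\pm1)|\sigma_{12}|}$ and $x'_\pm=e^{-(m\pm1)|\sigma_{34}|}$, and omit terms containing $x_-$ or $x'_-$ when $m=1$. The term ${\rm tr}A\,{\rm tr}A'$ yields $(x_-+x_+)(x'_-+x'_+)/m^2$. The term ${\rm tr}\,AA'^{-1}$ yields $x_-x_-'/m(m-1)+x_+x_+'/m(m+1)$. Together,
$$
\begin{aligned}
6J=\sum_{m\ge1}\int &d\sigma_{12}\,d\sigma_{23}\,d\sigma_{34}\;e^{\sigma_{12}-\sigma_{34}-m(|\sigma_{23}|+|\sigma_{41}|)}\\
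&\times\Big[\frac{m-2}{m^2(m-1)}\,x_-x'_-+\frac{m+2}{m^2(m+1)}\,x_+x'_++\frac2{m^2}\,(x_-x'_++x_+x'_-)\Big].
\end{aligned}\tag{A.1}
$$
The only term whose radial integral diverges is $x_-x'_-$ at $m=2$. Its coefficient vanishes, which is the absence of the subdivergence found in section 5.3. All remaining terms are positive, so $J>0$ before any further computation.

The radial integrals are convolutions, which we evaluate using
$$
\int d\sigma\,e^{(1+i\nu)\sigma-a|\sigma|}=\frac{2a}{(a+1+i\nu)(a-1-i\nu)},\qquad\int d\sigma\,e^{i\nu\sigma-m|\sigma|}=\frac{2m}{m^2+\nu^2}.
$$
The first two terms of (A.1) reduce to the following integral with $t=m\mp2$:
$$
\int\frac{d\nu}{2\pi}\,\frac1{(m^2+\nu^2)^3(t^2+\nu^2)}=\frac{8m^2+9mt+3t^2}{16\,t\,m^5(m+t)^3}.
$$
Each mixed term reduces to a residue at $i\nu=-m$:
$$
\int\frac{d\nu}{2\pi}\,\frac1{(m+i\nu)^4(m-i\nu)^2\big((m-i\nu)^2-4\big)}=\frac1{256}\Big[\frac1{(m-1)^4}-\frac1{(m+1)^4}-\frac8{m^5}\Big].
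$$
For $m=2$ the contour is taken at ${\rm Re}(i\nu)<0$, where the Fourier integrals converge.

Collecting terms,
$$
24J=\sum_{m\ge3}\alpha_m+\sum_{m\ge1}\beta_m+\sum_{m\ge2}\gamma_m,
$$
where
$$
\begin{aligned}
\alpha_m&=\frac{10m^2-15m+6}{m^5(m-1)^2}=\frac6{m^5}-\frac3{m^4}-\frac2{m^3}-\frac1{m^2}+\frac1{(m-1)^2},\\
\beta_m&=\frac{10m^2+15m+6}{m^5(m+1)^2}=\frac6{m^5}+\frac3{m^4}-\frac2{m^3}+\frac1{m^2}-\frac1{(m+1)^2},\\
\gamma_m&=\frac{m+1}{(m-1)^3}-\frac{m-1}{(m+1)^3}-\frac{8(m^2-1)}{m^5}.
\end{aligned}
$$
The three sums are
$$
\begin{aligned}
\sum_{m\ge3}\alpha_m&=6\zeta(5)-3\zeta(4)-2\zeta(3)-\tfrac12,\\
\sum_{m\ge1}\beta_m&=6\zeta(5)+3\zeta(4)-2\zeta(3)+1,\\
\sum_{m\ge2}\gamma_m&=8\zeta(5)-4\zeta(3)-1 .
\end{aligned}
$$
Therefore $24J=20\zeta(5)-8\zeta(3)-\frac12$, which is (5.5).

As a check, large $m$ probes nearly equal loop momenta, where the spinor factor tends to one. The summand of $J$ indeed approaches $5/(2m^5)$. This is the summand of the scalar wheel with four spokes, whose period in the standard normalization is $8\cdot\frac52\zeta(5)=20\zeta(5)$.

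## References

[1] E. Pomoni, *Integrability in N=2 superconformal gauge theories*, Nucl. Phys. B 893 (2015) 21, arXiv:1310.5709.

[2] A. Gadde, P. Liendo, L. Rastelli and W. Yan, *On the integrability of planar N=2 superconformal gauge theories*, JHEP 08 (2013) 015, arXiv:1211.0271.

[3] E. Pomoni and C. Sieg, *From N=4 gauge theory to N=2 conformal QCD: three-loop mixing of scalar composite operators*, arXiv:1105.3487.

[4] V. Mitev and E. Pomoni, *The exact effective couplings of 4D N=2 gauge theories*, arXiv:1406.3629.

[5] V. Mitev and E. Pomoni, *Exact Bremsstrahlung and effective couplings*, arXiv:1511.02217.

[6] E. Pomoni, *4D N=2 SCFTs and spin chains*, arXiv:1912.00870.

[7] M. Leoni, A. Mauri and A. Santambrogio, *On the amplitude/Wilson loop duality in N=2 SCQCD*, arXiv:1502.07614.

[8] A. Pini, D. Rodriguez-Gomez and J. G. Russo, *Large N correlation functions in N=2 superconformal quivers*, JHEP 08 (2017) 066, arXiv:1701.02315.

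[9] N. Beisert, T. McLoughlin and R. Roiban, *The four-loop dressing phase of N=4 SYM*, arXiv:0705.0321.

[10] Ö. Gürdoğan and V. Kazakov, *New integrable 4D quantum field theories from strongly deformed planar N=4 supersymmetric Yang–Mills theory*, arXiv:1512.06704.

[11] N. Beisert, *The su(2|2) dynamic S-matrix*, hep-th/0511082.

[12] A. Gadde and L. Rastelli, *Twisted magnons*, JHEP 04 (2012) 053, arXiv:1012.2097.

[13] M. Staudacher, *The factorized S-matrix of CFT/AdS*, hep-th/0412188.

[14] M. Bershadsky and A. Johansen, *Large N limit of orbifold field theories*, hep-th/9803249.

[15] N. Beisert, *The su(2|3) dynamic spin chain*, Nucl. Phys. B 682 (2004) 487, hep-th/0310252.

[16] M. J. Dugan and B. Grinstein, *On the vanishing of evanescent operators*, Phys. Lett. B 256 (1991) 239.

[17] N. Beisert, *The complete one-loop dilatation operator of N=4 super Yang–Mills theory*, hep-th/0307015.

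[18] T. Bargheer, N. Beisert and F. Loebbert, *Long-range deformations for integrable spin chains*, arXiv:0902.0956.

[19] N. Beisert, C. Kristjansen and M. Staudacher, *The dilatation operator of conformal N=4 super Yang–Mills theory*, hep-th/0303060.

[20] K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, *New approach to evaluation of multiloop Feynman integrals: the Gegenbauer polynomial x-space technique*, Nucl. Phys. B 174 (1980) 345.
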